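# Strong homogeneity of zero-dimensional spaces: a criterion, a converse to the Carroy–Medini–Müller theorem, and Terada's problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work in ZF + DC unless ZFC is specified. Spaces are separable and metrizable, except in Lemma 2.1, Theorem C and Section 6, where they are only Hausdorff. A space is *strongly homogeneous* if it is homeomorphic to each of its non-empty clopen subspaces.

Let SH be the statement that every zero-dimensional homogeneous space that is not locally compact is strongly homogeneous. Let SH(Γ) be its restriction to spaces in the class Γ.

### Previous results

Van Engelen [vE, Corollary 4.4.6] proved SH(Borel), and van Douwen [vD] refuted SH in ZFC. Carroy, Medini and Müller [CMM] proved that the Axiom of Determinacy (AD) implies SH. Their proof uses Wadge's Lemma, the Baire property and a theorem of Steel [St]. Medini [M3] later classified the zero-dimensional homogeneous spaces under level-by-level determinacy assumptions. Under analytic determinacy, the analytic and coanalytic cases already follow from Steel's theorem (see [M2]).

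These results do not say whether determinacy is necessary. The paper [CMM] records three questions.

1. Under V = L, is there an analytic or coanalytic counterexample to SH?
2. (Terada [Te], 1993.) Is $X^\omega$ strongly homogeneous for every zero-dimensional first-countable $X$?
3. (Medvedev.) Is every zero-dimensional meager homogeneous space strongly homogeneous?

It answers the last two positively under AD, for separable metrizable spaces. For Terada's question, Dow and Pearl [DP] proved that $X^\omega$ is homogeneous, and partial answers are in [M1, M4]. The question is listed as open in [KKS] (June 2026).

### New results

The first result is a form of the theorem of [CMM] that assumes neither determinacy nor the Baire property. Call $Z\subseteq X$ *negligible* if, for every non-empty clopen $O\subseteq X$, some clopen neighbourhood of $Z$ is homeomorphic to a clopen subset of $O$.

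As in [CMM, §13], let $Q_i\subseteq2^\omega$ consist of the sequences that are eventually $i$. For $x\notin Q_0\cup Q_1$, let $\phi(x)(n)$ be the parity of the length of the $n$-th block of zeros of $x$. For $X\subseteq 2^\omega$, put $X^*=\phi^{-1}[X]\cup Q_0$.

**Theorem A.** *Let $X$ be zero-dimensional, homogeneous and not locally compact. Then $X$ is strongly homogeneous if and only if it has a negligible closed subset homeomorphic to $X$. This holds whenever $X\subseteq2^\omega$ and $X^*$ is Wadge-reducible to $X$.*

Thus a single Wadge reduction suffices. Under AD this reduction exists for every dense homogeneous non-Borel $X\subseteq 2^\omega$, by [CMM, Lemma 13.2 and Theorem 14.4]. So Theorem A and the Borel case recover their theorem. Without determinacy, Theorem A applies to every homogeneous $\mathbf\Sigma^1_n$-complete or $\mathbf\Pi^1_n$-complete subset of $2^\omega$.

The second result turns the theorem of [CMM] into an equivalence at the first level beyond the Borel sets.

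**Theorem B.** *The following are equivalent:*

1. *every analytic game is determined;*
2. SH$(\mathbf\Sigma^1_1)$*;*
3. SH$(\mathbf\Pi^1_1)$*.*

*If (1) fails, then (2) and (3) have meager counterexamples. Moreover, ZFC proves that SH has a meager counterexample.*

The implications from (1) were known, and the rest is new. This answers the first question positively and Medvedev's question negatively.

It also shows that SH implies that every real has a sharp. In particular, SH fails in Solovay's model built over $L$. So AD cannot be replaced by the assumption that all sets are Lebesgue measurable and have the Baire and perfect set properties. We do not determine the exact strength of the unrestricted statement SH.

The third result solves Terada's problem. It removes determinacy, separability and metrizability from the corresponding application in [CMM].

**Theorem C.** *If $X$ is zero-dimensional and first-countable, then $X^\omega$ is strongly homogeneous.*

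## 2. Proof of Theorem A

We write $\approx$ for "is homeomorphic to". The first lemma is due to Matveev (see [M1, Proposition 17]).

**Lemma 2.1.** *Let $X$ be zero-dimensional and first-countable, without isolated points. If every non-empty open set contains a clopen copy of $X$, then $X$ is strongly homogeneous.*

*Proof.* Let $U$ be clopen, let $q\in U$, and put $V=X\setminus U$. Take a clopen local base $U=B_0\supsetneq B_1\supsetneq\cdots$ at $q$, and clopen copies $V_n\subseteq B_n\setminus B_{n+1}$ of $V$. Map $V$ onto $V_0$, map each $V_n$ onto $V_{n+1}$, and fix all other points. This is a homeomorphism $X\to U$. ∎

Let $X$ be as in Theorem A, and fix a compatible metric. No non-empty clopen subset of $X$ is compact, so each can be partitioned into infinitely many non-empty clopen sets. By homogeneity, points are negligible.

If $X$ is strongly homogeneous, then $X$ itself is negligible. Conversely, let $e:X\to X$ be a closed embedding with negligible image. Write $N\prec P$ if $N$ is homeomorphic to a proper clopen subset of $P$. Call a pair $(P,N)$ of non-empty clopen sets *good* if $e[P]\subseteq N$ and $N\prec P$.

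**Lemma 2.2.** *Let $(P,N)$ be good and $\varepsilon>0$. There are good pairs $(P_i,N_i)$, $i\in\omega$, of sets of diameter less than $\varepsilon$ such that:*

- *the $P_i$ are pairwise disjoint subsets of $P$ with clopen union;*
- *the $N_i$ are pairwise disjoint subsets of $N$ with clopen union;*
- $P\setminus\bigcup_iP_i\approx N\setminus\bigcup_iN_i$.

*Proof.* Partition $P$ into non-empty clopen sets $C_i$, $i\in\omega$, such that $C_i$ and $e[C_i]$ have diameter less than $\varepsilon$. The open sets $N\setminus e[P\setminus C_i]$ cover $N$. Shrink them to a clopen partition $(M_i)$ of $N$. Then $e[C_i]\subseteq M_i$.

We first find an embedding $\psi:N\to P$ with clopen image such that $C_i\setminus\psi[N]\ne\varnothing$ for all $i$. Start with an embedding $\psi_0$ onto a proper clopen subset of $P$. After reindexing, $C_0\setminus\psi_0[N]$ is non-empty. Partition it into non-empty clopen sets $R_i$, $i\in\omega$.

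For $i\ge1$, homogeneity gives homeomorphic non-empty clopen sets $D_i\subseteq C_i$ and $D_i'\subseteq R_i$. These sets form a discrete family. Exchanging $D_i$ with $D_i'$ for all $i\geq1$ is therefore a homeomorphism of $P$. Its composition with $\psi_0$ is the required $\psi$, whose image misses $R_0$ and every $D_i$.

By negligibility, choose clopen $N_i$ of diameter less than $\varepsilon$ with
$$e[C_i]\subseteq N_i\subseteq M_i,\qquad N_i\prec C_i\setminus\psi[N].$$
The set $N'=N\setminus\bigcup_iN_i$ is clopen. Put $P_i=C_i\setminus\psi[N']$. Since $C_i\setminus\psi[N]\subseteq P_i\subseteq C_i$, the pair $(P_i,N_i)$ is good. Finally, $P\setminus\bigcup_iP_i=\psi[N']\approx N'$. ∎

**Lemma 2.3.** *If $(P,N)$ is good, then $P\approx N$.*

*Proof.* Iterate Lemma 2.2, starting from $(P_\varnothing,N_\varnothing)=(P,N)$. This gives good pairs $(P_s,N_s)$ for $s\in\omega^{<\omega}$, with diameters less than $2^{-|s|}$ when $s\neq\varnothing$, and homeomorphisms between clopen sets
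$$h_s:P_s\setminus\bigcup_iP_{si}\longrightarrow N_s\setminus\bigcup_iN_{si}.$$

Let $z\in\omega^\omega$. If $p\in\bigcap_nP_{z|n}$, then $e(p)\in\bigcap_nN_{z|n}$. Conversely, let $q\in\bigcap_nN_{z|n}$ and choose $p_n\in P_{z|n}$. Then $e(p_n)\to q$. Since $e$ is a closed embedding, $q=e(p)$ for some $p$, and $p_n\to p$. Hence $p\in\bigcap_nP_{z|n}$.

So the maps $h_s$, together with $e$ on the sets $\bigcap_nP_{z|n}$, form a bijection $h:P\to N$ with $h[P_s]=N_s$ for all $s$. It is a homeomorphism on the domain of each $h_s$. At the remaining points, $h$ and $h^{-1}$ are continuous by the bounds on diameters. ∎

Given a non-empty proper clopen $O\subseteq X$, choose a clopen $N\supseteq e[X]$ homeomorphic to a clopen subset of $O$. The pair $(X,N)$ is good, so $O$ contains a clopen copy of $X$. Lemma 2.1 now proves the equivalence in Theorem A.

For the last assertion we adapt an idea of Harrington [St, Lemma 3]. Let $f:2^\omega\to2^\omega$ be continuous with $f^{-1}[X]=X^*$. Let $(O_n)$ be a base of non-empty clopen subsets of $X$. For each $n$, choose pairwise disjoint non-empty clopen sets $W_s\subseteq O_n$, $s\in2^{n+1}$.

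We construct binary strings $t_s$ and clopen sets $V_s\subseteq2^\omega$ such that $f$ maps every extension of $t_s$ into $V_s$. Start with $t_\varnothing=\varnothing$ and $V_\varnothing=2^\omega$.

Given $t_s$, we have $f(t_s0^\infty)\in X$ and $f(t_s1^\infty)\notin X$. So for large $m$,
$$p_0=f(t_s0^\infty)\quad\text{and}\quad p_1=f(t_s1^m0^\infty)$$
are distinct points of $X\cap V_s$. Choose disjoint clopen sets $V_{si}\subseteq V_s$ with $p_i\in V_{si}$, such that $V_{si}\cap X$ is homeomorphic to a clopen subset of $W_{si}$. For sufficiently large $l$, put
$$t_{s0}=t_s0^{2l}1,\qquad t_{s1}=t_s1^m0^{2l+1}1.$$

The map $e(z)=f(\bigcup_nt_{z|n})$ is a continuous injection of $2^\omega$ into itself. Since $\phi(\bigcup_nt_{z|n})=z$, we have $e^{-1}[X]=X$. Thus $e[X]$ is a closed copy of $X$ in $X$. Its clopen neighbourhood $X\cap\bigcup_{s\in2^{n+1}}V_s$ is homeomorphic to a clopen subset of $O_n$. Hence $e[X]$ is negligible, and Theorem A is proved. ∎

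## 3. From Borel-rigid sets to counterexamples

Call $T\subseteq2^\omega$ *Borel-rigid* if every Borel map $\tau:2^\omega\to2^\omega$ with $\tau^{-1}[T]=T$ has a fixed point in every Turing cone $\{t:t\ge_Tr\}$. The complement of a Borel-rigid set is Borel-rigid. Neither $\varnothing$ nor $2^\omega$ is Borel-rigid.

**Proposition 3.1.** *For every Borel-rigid $T$ there is a zero-dimensional meager homogeneous space $X_T$ that is not strongly homogeneous. If $T$ is analytic or coanalytic, so is $X_T$.*

As in [vD], the obstruction comes from measure. We use a continuum of invariant measures, on a space modelled on the path space of a Bratteli diagram. Homogeneity will come from the following standard back-and-forth argument.

**Lemma 3.2.** *A zero-dimensional space $X$ is homogeneous if every orbit of its homeomorphism group is dense.*

*Proof.* Fix $x,y\in X$. We build homeomorphisms $h_n$ of $X$ and decreasing clopen neighbourhoods $U_n\ni x$ and $V_n\ni y$, with $h_n[U_n]=V_n$ and $h_{n+1}=h_n$ off $U_n$. Start with the identity and $U_0=V_0=X$.

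For even $n$, choose a clopen neighbourhood $U_{n+1}\subseteq U_n$ of $x$ of diameter less than $2^{-n}$. If $y\in h_n[U_{n+1}]$, let $h_{n+1}=h_n$. Otherwise, since the orbit of $y$ is dense, there is an involution supported in $V_n$ that exchanges a small clopen neighbourhood of $y$ with a clopen subset of $h_n[U_{n+1}]$. Let $h_{n+1}$ be $h_n$ followed by this involution. Put $V_{n+1}=h_{n+1}[U_{n+1}]$.

For odd $n$, do the same with the two sides interchanged. The map that sends $x$ to $y$ and agrees with $h_n$ off $U_n$, for all $n$, is a homeomorphism. ∎

### The ambient space

Let $I_n$ be a set of size $4^n$ containing the set $2^n$ of binary strings of length $n$, chosen recursively in $n$. Give $\Omega=\prod_nI_n$ the product $\mu$ of the uniform probability measures. By the Borel–Cantelli lemma,
$$\Omega_0=\{a\in\Omega:a_n\in2^n\text{ for only finitely many }n\}$$
is conull. Put $Y=2^\omega\times\Omega_0$. For $(t,a)\in Y$, define $v_n(t,a)\in2^n$ by
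$$v_n(t,a)=\begin{cases}a_k|n&\text{if $k\ge n$ is least with }a_k\in2^k,\\ t|n&\text{if there is no such }k.\end{cases}$$
Since $v_n(t,a)=t|n$ for large $n$, the map $(t,a)\mapsto(a_n,v_n(t,a))_n$ is an injection into $K=\prod_n(I_n\times2^n)$. We identify $Y$ with its image and give it the topology inherited from $K$.

We have $v_n=a_n$ if $a_n\in2^n$, and $v_n=v_{n+1}|n$ otherwise. So the sets
$$[u,s]=\{(t,a):a|n=u,\ v_n(t,a)=s\}\qquad\Big(u\in\prod_{i<n}I_i,\ s\in2^n\Big)$$
form a clopen base, and each level refines the preceding one.

Write $a=^*a'$ if $a$ and $a'$ differ in finitely many coordinates. Write $(t,a)\,E\,(t',a')$ if $t=t'$ and $a=^*a'$. We need three observations.

**(Y1)** Each permutation of $\prod_{i<n}I_i$, acting on the first $n$ coordinates of $a$, is a homeomorphism of $Y$. Indeed, it permutes the basic sets of every level $k\ge n$. These maps form a countable group whose orbits are the $E$-classes.

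**(Y2)** Every $E$-class is dense. Indeed, replacing $a|(n+1)$ by $u$ followed by the single entry $s$ moves $(t,a)$ into $[u,s]$.

**(Y3)** $Y$ is the union of the sets $Y_m=\{(t,a):a_n\notin2^n\text{ for all }n\ge m\}$. Each is closed, and is nowhere dense by the argument for (Y2). Also, $Y_m$ is compact in the product topology of $2^\omega\times\Omega$, and the injection into $K$ is continuous on it. So the two topologies agree on each $Y_m$. Consequently $Y$ is σ-compact and meager, and the two topologies on $Y$ have the same Borel sets and the same sets of finite Borel rank.

Consider the pairs $(t,a)$ such that $a$ belongs to every conull subset of $\Omega$ that is arithmetical in $t$. They form a Borel set with conull sections [Ke, 17.25]. Let $\sigma:2^\omega\to\Omega_0$ be a Borel uniformization of it [Ke, 18.7]. Define
$$S=\{(t,a)\in Y:a=^*\sigma(t)\},\qquad X_T=\{(t,a)\in S:t\in T\}.$$

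### Proof of Proposition 3.1

The set $X_T$ is non-empty and $E$-invariant. By (Y1), (Y2) and Lemma 3.2 it is homogeneous. It is dense in $Y$, hence meager in itself. The assertion about complexity follows from (Y3).

Fix $i\in I_1$ and let $U=\{(t,a)\in Y:a_1=i\}$. Suppose there is a homeomorphism $X_T\to X_T\cap U$. By Lavrentiev's theorem it extends to a homeomorphism $f$ between $G_\delta$ subsets of $K$. Put
$$G=\{x\in Y\cap\operatorname{dom}f:f(x)\in U\},\qquad M=\{x\in G:f(x)\,E\,x\}.$$
Then $X_T\subseteq G$. Since $f$ is injective,
$$x\in X_T\iff f(x)\in X_T\qquad(x\in G).\tag{3.1}$$
The set $M$ has finite Borel rank. As a subset of $2^\omega\times\Omega$, it is therefore arithmetical in some real $r$.

Each section $M_t$ splits into countably many Borel pieces, on each of which $f$ acts as one of the permutations in (Y1). These permutations preserve $\mu$, and $f$ is injective with values in $U$. Hence $\mu(M_t)\le1/4$.

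By the zero–one law, the closure of $\Omega_0\setminus M_t$ under finite changes is conull. If $t\ge_Tr$, this closure is arithmetical in $t$, so it contains $\sigma(t)$. By searching through the finite changes of $\sigma(t)$, we obtain a Borel map $t\mapsto x_t\in S\setminus M$ on the cone above $r$, where $x_t$ has first coordinate $t$.

Fix $t_0\notin T$ and define a Borel map $\tau$ as follows.

- If $t\not\ge_Tr$, put $\tau(t)=t$.
- If $t\ge_Tr$, $x_t\in G$ and $f(x_t)\in S$, let $\tau(t)$ be the first coordinate of $f(x_t)$. By (3.1), $t\in T\iff\tau(t)\in T$. Moreover $\tau(t)\ne t$, since otherwise $f(x_t)\,E\,x_t$.
- In the remaining case $x_t\notin X_T$, so $t\notin T$. Put $\tau(t)=t_0$.

Then $\tau^{-1}[T]=T$, and the only possible fixed point above $r$ is $t_0$. So some cone contains no fixed point. This contradicts Borel-rigidity. ∎

## 4. A coanalytic Borel-rigid set

**Theorem 4.1.** *If $p$ is a real and $p^\#$ does not exist, then there is a Borel-rigid $\Pi^1_1(p)$ set.*

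We give the proof for $p=0$. For general $p$, replace $L$ by $L[p]$ and add $p$ to every oracle.

Comparing $L$ with what a real can compute is an idea of H. Friedman and Harrington [Ha]. We record the ordinals at which a real is too slow in computing a collapse from $L$, and read an integer label from their pattern. Borel self-reductions will be forced to preserve this label on suitable reals.

### 4.1. Standard facts

Write $\omega_1^x$ for the least ordinal that is not recursive in $x$. For $\xi<\omega_1^x$, the Turing degree of the jump $x^{(\xi)}$ depends only on $\xi$ and the degree of $x$. For (F1)–(F3), see [Sa, AK].

**(F1)** If $y\le_Tx^{(\xi)}$ and $\eta<\omega_1^y$, then $y^{(\eta)}\le_Tx^{(\xi+\eta)}$. If a Borel map $\tau$ has an $r$-recursive code, there is $\xi<\omega_1^r$ with $\tau(x)\le_T(x\oplus r)^{(\xi)}$ for all $x$.

**(F2)** For $\alpha<\omega_1^x$, the real $x^{(\alpha+\omega)}$ computes the isomorphism between any two $x$-recursive well-orders of type $\alpha$. It also decides, uniformly in an index, whether an $x$-recursive well-order has type greater than $\alpha$.

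**(F3)** A property of $x$ that is uniformly $\Sigma_1$ over $L_{\omega_1^x}[x]$ is $\Pi^1_1$ (Spector–Gandy). Every non-empty $\Sigma^1_1(w)$ set contains an $x$ with $\omega_1^{x\oplus w}=\omega_1^w$ (Gandy).

**(F4)** Let $R$ be a $\mathbf\Sigma^0_\alpha$ set of structures on $\omega$ in a countable language. Then
$$R^\Delta=\{c:\pi c\in R\text{ for non-meagerly many }\pi\in S_\infty\}$$
is defined by a $\Sigma_\alpha$ sentence of $L_{\omega_1\omega}$ (Vaught [Va]). Such a sentence has quantifier rank at most $\omega\cdot\alpha$.

**(F5)** In ZFC, if $0^\#$ does not exist, every uncountable set of ordinals is contained in a constructible set of the same cardinality (Jensen; see [Je, Chapter 18]). Consequently $(\kappa^+)^L=\kappa^+$ for every singular cardinal $\kappa$. Also, if $\operatorname{cf}\kappa=\nu>\omega$, then $\nu\le\operatorname{cf}^L\kappa<\nu^+$.

### 4.2. Labels

An *ε-number* is an ordinal $\eta$ with $\omega^\eta=\eta$. For such $\eta$, if $L_\eta$ has a largest cardinal $\kappa$, let $g(\eta)$ be the least order type of a cofinal subset of $\kappa$ belonging to $L_\eta$. Otherwise let $g(\eta)=0$.

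Let $w_k$ be the word consisting of $k$ copies of $(2,0)$ followed by $(2,1)$. A set $A=\{\eta_0<\eta_1<\cdots\}$ of ε-numbers of order type $\omega$ has *label $k$* if the sequence of counts
$$\big|A\cap(g(\eta_n),\eta_n)\big|\qquad(n\in\omega)$$
has a tail equal to $w_kw_kw_k\cdots$. Sets of other order types have no label. A set has at most one label.

**Lemma 4.2.** *If $A\subseteq A'$ and both sets have labels, then their labels are equal.*

*Proof.* Both sets have order type $\omega$, so they have the same supremum. Enumerate $A$ as above. For large $n$, the interval $(g(\eta_n),\eta_n)$ contains at most two points of $A'$. For every second large $n$, it already contains $\eta_{n-2}$ and $\eta_{n-1}$, so $A$ and $A'$ agree on $[\eta_{n-2},\eta_n]$. Thus $A$ and $A'$ agree above some element of $A$. Since $g(\eta_n)\ge\eta_{n-3}$ for large $n$, their sequences of counts have a common tail. ∎

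### 4.3. The set $T$

If an infinite ordinal $\eta$ is not a cardinal in $L$, let $j_\eta$ be the $<_L$-least injection of $\eta$ into a smaller ordinal. Put $\mathfrak A_\eta=(\eta,<,j_\eta)$. A *copy* of a structure is an isomorphic structure with universe $\omega$.

For $\beta<\omega_1^x$, let $A_\beta(x)$ be the set of ε-numbers $\eta<\beta$ such that

- $j_\eta$ exists and belongs to $L_\beta$, and
- $\mathfrak A_\eta$ has no copy recursive in $x^{(\eta)}$.

These sets increase with $\beta$. Let $\beta(x)$ be the least $\beta<\omega_1^x$ for which $A_\beta(x)$ is infinite, if there is one, and put $A(x)=A_{\beta(x)}(x)$. These objects depend only on the Turing degree of $x$.

Fix a recursive enumeration $(s_k)$ of $2^{<\omega}$. Define
$$T=\{x\in2^\omega:\beta(x)\text{ exists, and for some }k,\ A(x)\text{ has label }k\text{ and }s_k\subseteq x\}.$$
Put $T_\gamma=\{x\in T:\beta(x)=\gamma\}$.

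**Lemma 4.3.**

1. *$T$ is $\Pi^1_1$, and $T_\gamma$ is $\Delta^1_1(w)$ whenever $\gamma<\omega_1^w$.*
2. *If $B\subseteq T$ is $\Sigma^1_1(w)$, then $\beta(x)<\omega_1^w$ for all $x\in B$.*

*Proof.* In any admissible set containing $x$ and $\gamma$, the following objects are obtained by absolute recursions:

- $L_\gamma$ with its canonical well-order;
- the $x$-recursive well-orders of type at most $\gamma$, with their isomorphisms onto ordinals;
- the notations in Kleene's $\mathcal O^x$ for ordinals at most $\gamma$, with the corresponding jumps of $x$.

These objects determine whether $\gamma<\omega_1^x$ and, if so, determine $A_\beta(x)$ for $\beta\le\gamma$. So "$x\in T_\gamma$" is uniformly $\Delta_1$ over such admissible sets. By (F3), $T$ is $\Pi^1_1$, and so are the two relations
$$v\in\mathrm{WO}\wedge x\in T_{|v|},\qquad v\in\mathrm{WO}\wedge x\notin T_{|v|}.$$
Here WO is the set of codes of well-orders, and $|v|$ is the order type of $v$. This proves (1).

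It also shows that $B\setminus\bigcup_{\gamma<\omega_1^w}T_\gamma$ is $\Sigma^1_1(w)$. If this set were non-empty, (F3) would give a member $x$ with $\omega_1^x\le\omega_1^w$. But $x\in T$ implies $\beta(x)<\omega_1^x$, a contradiction. This proves (2). ∎

### 4.4. Releasing information at prescribed jumps

The next lemma codes bits by pairs of well-orders, in the manner of Ash and Knight [AK].

**Lemma 4.4.** *Let $\eta_0<\eta_1<\cdots$ be countable ε-numbers with supremum $\delta$. Let $y_0\le_Ty_1\le_T\cdots$ and $b_0,b_1,\ldots$ be reals with $\eta_n<\omega_1^{y_n}$ and $b_n\notin\Delta^1_1(y_n)$. Then there is $x\ge_Ty_0$ such that:*

1. $\delta<\omega_1^x$*;*
2. $y_{n+1}\le_Tx^{(\eta)}$ *for every $n$ and every ε-number $\eta$ with* $\eta_n<\eta<\delta$*;*
3. $b_n\not\le_T(x\oplus y_n)^{(\eta_n\cdot3)}$ *for every $n$.*

*Proof.* We use a classical fact going back to Karp [Kp]: any two non-zero ordinals of the form $\omega^\lambda\cdot\gamma$ are equivalent in the Ehrenfeucht–Fraïssé game with ordinal clock $\lambda$. At clock value $\xi$, the second player keeps corresponding intervals either isomorphic, or both of type at least $\omega^\xi$ with the same remainder modulo $\omega^\xi$. Such strategies combine over labelled disjoint unions.

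Put $\lambda_n=\eta_n\cdot4$. Let $c$ be a structure on $\omega$ that is a disjoint union of the following well-orders, each named by a unary predicate:

- $P_*$, of type $\delta=\omega^\delta$;
- $P_{n,i}$, of type $\omega^{\lambda_n}\cdot(1+y_{n+1}(i))$, for $n,i\in\omega$.

We will take $x=y_0\oplus\pi c$ for a suitable $\pi\in S_\infty$. Every such $x$ satisfies (1). By (F2), $x^{(\omega^{\lambda_n}+\omega)}$ computes $y_{n+1}$. This gives (2), because $\omega^{\lambda_n}+\omega$ is below the next ε-number after $\eta_n$.

For (3), fix $n$ and let
$$R_n=\{d:b_n\le_T(d\oplus y_n)^{(\eta_n\cdot3)}\},$$
where $d$ ranges over structures in the language of $c$, and the jump is taken along a fixed notation in $\mathcal O^{y_n}$. This set is $\mathbf\Sigma^0_\alpha$ for $\alpha=\eta_n\cdot3+\omega$. Note that $\omega\cdot\alpha=\eta_n\cdot3+\omega^2<\lambda_n$.

In $c$, replace $P_*$ and all $P_{m,i}$ with $m\ge n$ by well-orders of type $\omega^{\lambda_n}$. The resulting structure has a $y_n$-recursive copy $c'$. By Karp's fact, $c$ and $c'$ satisfy the same sentences of quantifier rank at most $\lambda_n$. So by (F4), $c\in R_n^\Delta$ if and only if $c'\in R_n^\Delta$.

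Suppose $c'\in R_n^\Delta$. Then a single Turing functional computes $b_n$ from $(\pi c'\oplus y_n)^{(\eta_n\cdot3)}$ for comeagerly many $\pi$ in some basic open set $V\subseteq S_\infty$. Thus $b_n(i)=l$ if and only if this functional gives the value $l$ at $i$ for comeagerly many $\pi\in V$. Category quantifiers preserve $\Delta^1_1(y_n)$ [Ke2], so $b_n\in\Delta^1_1(y_n)$, a contradiction.

Hence $\{\pi:\pi c\in R_n\}$ is meager for every $n$. Choose $\pi$ outside all these sets. ∎

### 4.5. Realizing every label

**Lemma 4.5.** *Assume that $0^\#$ does not exist. Let $r$ be a real and $k\in\omega$. In a set-generic extension of $L[r]$ there are a real $x\ge_Tr$ and an ordinal $\delta$ such that:*

1. *$\beta(x)=\delta$, the set $A(x)$ has label $k$, and $\min A(x)>\omega_1^r$;*
2. *for every $\gamma<\delta$ there is a real $w\ge_Tr$ with $\gamma<\omega_1^w<\delta$.*

*Proof.* Work in $L[r]$, where ZFC holds and $0^\#$ does not exist. Cardinals and cofinalities refer to this model unless marked otherwise.

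**The ordinals.** Let $(c_n)$ be the sequence $0,0$ followed by $w_kw_k\cdots$. Put $\kappa_{-1}=\omega$. Recursively let $\nu_n=\kappa_{n-1}^{++}$, and choose a singular cardinal $\kappa_n>\nu_n$ of cofinality $\nu_{n-c_n}$.

Choose an elementary submodel $H_n$ of $L_{\kappa_n^{++}}[r]$ of size $\kappa_n$ with $\kappa_n\cup\{\kappa_n,r\}\subseteq H_n$. Let $\eta_n=H_n\cap\kappa_n^+$, and let $N_n=L_{\theta_n}[r]$ be the transitive collapse of $H_n$. Then
$$\kappa_n<\eta_n<\theta_n<\kappa_n^+.$$
The model $N_n$ satisfies ZFC without Power Set, and $\eta_n$ is a cardinal in it. Moreover, $L_{\eta_n}=H_n\cap L_{\kappa_n^+}$ is elementary in $L_{\kappa_n^+}$. Since $\kappa_n^+=(\kappa_n^+)^L$ by (F5), we obtain:

- $\eta_n$ is an ε-number and $g(\eta_n)=\operatorname{cf}^L\kappa_n$;
- $j_\eta\in L_{\eta_n}$ for every infinite $\eta<\eta_n$ that is not an $L$-cardinal;
- $j_{\eta_n}$ exists and belongs to $L_{\kappa_n^+}$, but not to $N_n$.

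Put $m=n-c_n$. By (F5),
$$\nu_m\le g(\eta_n)<\nu_m^+<\eta_m,$$
while $\eta_{m-1}<\nu_m$ if $m>0$. So exactly $c_n$ of the ordinals $\eta_i$ lie in $(g(\eta_n),\eta_n)$. Thus $\{\eta_n:n\in\omega\}$ has label $k$. Also $\eta_0>\omega_1^r$. Put $\delta=\sup_n\eta_n=\sup_n\kappa_n$.

**The reals.** Force with the finite-support product of the collapses $\operatorname{Col}(\omega,\eta_n)$. Let $G_n$ be the generic filter on the first $n+1$ factors, whose product belongs to $N_n$. The models $N_n[G_n]$ are increasing and admissible, and $L_{\eta_n}$ is countable in $N_n[G_n]$.

Choose a real $y_n\in N_n[G_n]$ that computes $r$, the earlier $y_i$, a well-order $W_n$ of $\omega$ of type $\eta_n$, and a copy of every existing $\mathfrak A_\eta$ with $\eta<\eta_n$. Then
$$\eta_n<\omega_1^{y_n}\le\theta_n<\delta.$$
This proves (2).

Let $b_n$ code the function $j_{\eta_n}$ transported to $\omega$ along $W_n$. We claim that $b_n\notin\Delta^1_1(y_n)$. Otherwise $j_{\eta_n}\in N_n[G_n]$, so it has a name $\dot\jmath\in N_n$. Some condition $q\in G_n$ forces, over $L[r]$, that $\dot\jmath$ equals the ground-model function $j_{\eta_n}$. Then
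$$j_{\eta_n}=\{(\alpha,\alpha')\in\eta_n\times\eta_n:q\Vdash(\check\alpha,\check\alpha')\in\dot\jmath\}.$$
Forcing for atomic formulas is absolute, so this set belongs to $N_n$, a contradiction.

Apply Lemma 4.4 in the extension to obtain $x$. We check that $A_\delta(x)=\{\eta_n:n\in\omega\}$.

Let $\eta<\delta$ be an ε-number for which $j_\eta$ exists. If $\eta<\eta_0$, then $\mathfrak A_\eta$ has a copy recursive in $y_0\le_Tx$. If $\eta_n<\eta<\eta_{n+1}$, it has a copy recursive in $y_{n+1}\le_Tx^{(\eta)}$. In both cases $\eta\notin A_\delta(x)$.

On the other hand, $j_{\eta_n}\in L_\delta$. Suppose $\mathfrak A_{\eta_n}$ had a copy recursive in $x^{(\eta_n)}$. By (F2), $(x\oplus y_n)^{(\eta_n\cdot2+\omega)}$ would compute the isomorphism between its ordering and $W_n$, and hence would compute $b_n$. This contradicts Lemma 4.4(3). So $\eta_n\in A_\delta(x)$.

For $\beta<\delta$, the set $A_\beta(x)\subseteq A_\delta(x)\cap\beta$ is finite. Hence $\beta(x)=\delta$, and (1) follows. ∎

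### 4.6. Proof of Theorem 4.1

Suppose that $\tau$ is Borel, that $\tau^{-1}[T]=T$, and that some cone contains no fixed point of $\tau$. That cone is covered by the Borel sets
$$C_k=\{t:s_k\subseteq t\text{ and }s_k\not\subseteq\tau(t)\}.$$
So some $C_k$ is cofinal in the Turing degrees. Its closure under Turing equivalence is Borel, and therefore contains a cone, by Borel determinacy and Martin's cone theorem.

Choose $r$ computing a base of this cone and a code for $\tau$. Then:

- $\tau^{-1}[T]=T$;
- every $x\ge_Tr$ is Turing equivalent to a member of $C_k$.

Both statements are $\Pi^1_2(r)$. By Shoenfield absoluteness they hold in $L[r]$ and in its set-generic extensions. We derive a contradiction in the extension given by Lemma 4.5 for $r$ and $k$.

Take $x$ and $\delta$ from that lemma, and choose $t\in C_k$ with $t\equiv_Tx$. Then $A(t)$ has label $k$ and $s_k\subseteq t$, so $t\in T_\delta$. Hence $u=\tau(t)$ belongs to $T$. Put $\gamma=\beta(u)$.

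First suppose $\gamma<\delta$. Choose $w\ge_Tr$ with $\gamma<\omega_1^w<\delta$. Then $\tau^{-1}[T_\gamma]$ is a $\Delta^1_1(w)$ subset of $T$ containing $t$. Lemma 4.3 gives $\delta=\beta(t)<\omega_1^w$, a contradiction.

So $\delta\le\gamma<\omega_1^u$. By (F1), $u\le_Tt^{(\xi)}$ for some $\xi<\omega_1^r$. Every $\eta\in A(t)$ is an ε-number above $\xi$, and therefore
$$u^{(\eta)}\le_Tt^{(\xi+\eta)}\equiv_Tt^{(\eta)}.$$
Thus $\mathfrak A_\eta$ has no copy recursive in $u^{(\eta)}$. It follows that $A(t)\subseteq A_\delta(u)\subseteq A(u)$.

By Lemma 4.2, $A(u)$ has label $k$. Since $u\in T$, this gives $s_k\subseteq u=\tau(t)$, contradicting $t\in C_k$. ∎

## 5. Proof of Theorem B

By theorems of Martin and Harrington, analytic determinacy is equivalent to the existence of $p^\#$ for every real $p$. It also implies determinacy for Boolean combinations of analytic sets. See [Ha] and [Ka, §31].

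Assume (1), and let $X\subseteq2^\omega$ be homogeneous, not locally compact, and analytic or coanalytic. If $X$ is Borel, van Engelen's theorem applies. Otherwise Wadge's Lemma shows that $X$ is complete for its class. Since $X^*$ belongs to the same class, Theorem A applies. This proves (2) and (3).

If (1) fails, Theorem 4.1 gives a coanalytic Borel-rigid set. Its complement is analytic and Borel-rigid. Proposition 3.1 turns these into meager counterexamples to (3) and (2). Being meager, these spaces are not locally compact.

Finally, assume ZFC. Enumerate all pairs $(\tau_\alpha,r_\alpha)$, $\alpha<\mathfrak c$, consisting of a Borel self-map of $2^\omega$ and a real. We decide membership in a set $T$ for at most two points at each stage.

At stage $\alpha$, choose an undecided $t\ge_Tr_\alpha$. If $\tau_\alpha(t)=t$, do nothing. Otherwise decide $\tau_\alpha(t)$, if it is still undecided, and make the opposite decision for $t$. At the end, leave all undecided points outside $T$.

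For each $\alpha$, either $\tau_\alpha$ has a fixed point above $r_\alpha$, or $\tau_\alpha^{-1}[T]\ne T$. So $T$ is Borel-rigid, and Proposition 3.1 applies. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *Let $X$ be zero-dimensional and first-countable, and let $A\subseteq X$ be non-empty and clopen. Then $A\times X^\omega\approx X^\omega$.*

*Proof.* Fix $c\in A$ and a clopen local base $A=N_0\supseteq N_1\supseteq\cdots$ at $c$. Write $b^\frown y$ for the sequence with first entry $b$ and tail $y$.

We insert an extra coordinate $a$ into a sequence by carrying it to the right, sometimes exchanging it for an entry that we pass. Define $\Phi_j:N_j\times X^\omega\to X^\omega$, simultaneously for all $j$, by
$$\Phi_j(a,b^\frown y)=\begin{cases}
a^\frown b^\frown y&\text{if }a\in N_j\setminus N_{j+1},\\
b^\frown\Phi_{j+1}(a,y)&\text{if }a\in N_{j+1},\ b\notin N_j,\\
a^\frown\Phi_j(b,y)&\text{if }a\in N_{j+1},\ b\in N_j.
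\end{cases}$$
Each clause outputs a coordinate before any recursive call, so these equations define the maps coordinate by coordinate. The cases are clopen. By induction on $n$, the $n$-th coordinate of every $\Phi_j$ is therefore continuous. In the three cases, the first output lies in $N_j\setminus N_{j+1}$, $X\setminus N_j$ and $N_{j+1}$ respectively.

To recover $a$, define $\rho_j:X^\omega\to N_j$ as follows. Let $\rho_j(z)=z_i$ for the least $i$ with $z_i\in N_{j+i}$, and let $\rho_j(z)=c$ if there is no such $i$.

Near a point of the first kind, $\rho_j$ is a coordinate projection. A point of the second kind has, for every $n$, the neighbourhood $\{z:z_i\notin N_{j+i}\text{ for all }i<n\}$, which $\rho_j$ maps into $N_{j+n}$. Hence $\rho_j$ is continuous.

We claim that
$$\rho_j(\Phi_j(a,y))=a.\tag{6.1}$$
Put $z=\Phi_j(a,y)$. If its computation begins with exactly $i$ uses of the second clause, then $z_l\notin N_{j+l}$ for $l<i$, and $z_i=a\in N_{j+i}$. If the second clause is used forever, then $z_l\notin N_{j+l}$ for all $l$, and $a\in\bigcap_lN_l=\{c\}$. In both cases (6.1) holds.

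Now define $\Psi_j:X^\omega\to X^\omega$ by
$$\Psi_j(b^\frown z)=\begin{cases}
z&\text{if }b\in N_j\setminus N_{j+1},\\
b^\frown\Psi_{j+1}(z)&\text{if }b\notin N_j,\\
\rho_j(z)^\frown\Psi_j(z)&\text{if }b\in N_{j+1}.
\end{cases}$$
As before, these maps are well defined and continuous.

In the three cases defining $\Phi_j$, using (6.1) in the third, $\Psi_j(\Phi_j(a,b^\frown y))$ equals
$$b^\frown y,\qquad b^\frown\Psi_{j+1}(\Phi_{j+1}(a,y)),\qquad b^\frown\Psi_j(\Phi_j(b,y)),$$
respectively. Induction on coordinates, simultaneously for all $j$, gives $\Psi_j(\Phi_j(a,y))=y$.

For the other composition, note that $\rho_j(b^\frown z)$ is $b$ if $b\in N_j$, and is $\rho_{j+1}(z)$ otherwise. So in the three cases defining $\Psi_j$, the sequence $\Phi_j(\rho_j(b^\frown z),\Psi_j(b^\frown z))$ equals
$$b^\frown z,\qquad b^\frown\Phi_{j+1}(\rho_{j+1}(z),\Psi_{j+1}(z)),\qquad b^\frown\Phi_j(\rho_j(z),\Psi_j(z)),$$
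respectively. The same induction gives $\Phi_j(\rho_j(z),\Psi_j(z))=z$.

Thus $\Phi_0$ is a homeomorphism with inverse $(\rho_0,\Psi_0)$. ∎

Theorem C is trivial if $X$ has one point. Otherwise $X^\omega$ is zero-dimensional and first-countable, without isolated points. By repeated use of Lemma 6.1, every non-empty basic clopen set $A_0\times\cdots\times A_{n-1}\times X^\omega$ is homeomorphic to $X^\omega$. Lemma 2.1 completes the proof. ∎

If $|X|\ge2$, splitting the first factor into two non-empty clopen sets gives $X^\omega\approx2\times X^\omega$. This also answers Motorov's question whether such powers are divisible by 2 (see [M1]).

## References

- **[AK]** C. J. Ash, J. F. Knight, *Computable Structures and the Hyperarithmetical Hierarchy*, North-Holland, 2000.
- **[CMM]** R. Carroy, A. Medini, S. Müller, Every zero-dimensional homogeneous space is strongly homogeneous under determinacy, *J. Math. Log.* 20 (2020), 2050015.
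- **[DP]** A. Dow, E. Pearl, Homogeneity in powers of zero-dimensional first-countable spaces, *Proc. Amer. Math. Soc.* 125 (1997).
- **[Ha]** L. Harrington, Analytic determinacy and $0^\#$, *J. Symbolic Logic* 43 (1978).
- **[Je]** T. Jech, *Set Theory*, third edition, Springer, 2003.
- **[Ka]** A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.
- **[Ke]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[Ke2]** A. S. Kechris, Measure and category in effective descriptive set theory, *Ann. Math. Logic* 5 (1973).
- **[KKS]** J. Kąkol, O. Kurka, W. Śliwa, The two-disjoint-copies property for compact spaces, homogeneity and connection with $C_p$-theory, arXiv:2606.27568.
- **[Kp]** C. Karp, Finite-quantifier equivalence, in *The Theory of Models*, North-Holland, 1965.
- **[M1]** A. Medini, Products and h-homogeneity, arXiv:0911.1023.
- **[M2]** A. Medini, On Borel semifilters, arXiv:1605.01024.
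- **[M3]** A. Medini, A complete classification of the zero-dimensional homogeneous spaces under determinacy, arXiv:2312.10735.
- **[M4]** A. Medini, On the infinite powers of large zero-dimensional metrizable spaces, arXiv:2501.07253.
- **[Sa]** G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
- **[St]** J. R. Steel, Analytic sets and Borel isomorphisms, *Fund. Math.* 108 (1980).
- **[Te]** T. Terada, Spaces whose all nonempty clopen subsets are homeomorphic, *Yokohama Math. J.* 40 (1993).
- **[Va]** R. Vaught, Invariant sets in topology and logic, *Fund. Math.* 82 (1974).
- **[vD]** E. K. van Douwen, A compact space with a measure that knows which sets are homeomorphic, *Adv. Math.* 52 (1984).
- **[vE]** F. van Engelen, *Homogeneous Zero-Dimensional Absolute Borel Sets*, CWI Tract 27, 1986.
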